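\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\orb}{Orb}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\grp}[1]{\langle #1\rangle}

\begin{document}
\title[DCI-groups with cyclic Sylow subgroups]
{Classifying the DCI-groups\\ with cyclic Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is called a DCI-group if any two isomorphic Cayley digraphs
over it are related by a group automorphism. The DCI-groups with cyclic Sylow
subgroups are determined. In particular, P\'alfy's conjecture on dicyclic
groups is proved. The same argument gives all orders for which the bipartite
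\'Ad\'am problem has a positive answer.
\end{abstract}

\maketitle

\section{Introduction}
An automorphism of a finite group $R$ takes each Cayley digraph over $R$ to an
isomorphic one. In general, however, two isomorphic Cayley digraphs need not be
related in this way. If they always are, then $R$ is called a {\it DCI-group}.
The problem of finding these groups grew out of a conjecture made by \'Ad\'am
in 1967. The cyclic case was settled by Muzychuk~\cite{Mu95,Mu97}: $C_n$ is a
DCI-group if and only if $n$ is {\it almost square-free}, i.e., divisible
neither by~$8$ nor by the square of an odd prime.\medskip

Few non-abelian candidates remain. By~\cite[Theorem~2]{P26}, which builds
on~\cite{DMS} and much earlier work, a DCI-group is a direct product of groups
of pairwise coprime orders, each of which is elementary abelian or is one of
\begin{equation}\label{list}
C_4,\quad Q_8,\quad \alt(4),\quad D_{2m},\quad \widehat D_{4m}.
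\end{equation}
Here $m>1$ is odd and square-free, $D_{2m}$ is the dihedral group of
order~$2m$, and
$$
\widehat D_{4m}=\grp{a,t:\ a^m=t^4=1,\ a^t=a^{-1}}
$$
is the dicyclic group. Kov\'acs and Somlai~\cite{KS} proved that $D_{2m}$ is a
DCI-group. P\'alfy conjectured the same for $\widehat D_{4m}$, and named this
among the three most important open problems on DCI-groups
\cite[Conjecture~2]{P26}. The case of prime $m$ goes back to~\cite{LLP}. The
closest earlier result is due to Dobson and Morris~\cite{DM26}. The families
they treat include the groups $\widehat D_{4m}$ with $3\nmid m$ and their
products with cyclic groups of coprime square-free order. Our main result has
no restriction on the prime~$3$.

\begin{theorem}\label{main}
A finite group $R$ with cyclic Sylow subgroups is a DCI-group if and only if
\begin{equation}\label{form}
R=O\rtimes\grp{t},
\end{equation}
where $O$ is a cyclic group of odd square-free order, $t^4=1$, and $t^2$
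centralizes~$O$.
\end{theorem}

\begin{corollary}
For every odd square-free $m$, the group $\widehat D_{4m}$ is a DCI-group.
\end{corollary}

The necessity in Theorem~\ref{main} is read off from list~\eqref{list}. By
Babai's criterion \cite[Lemma~3.1]{B77}, $R$ is a DCI-group if the regular
copies of $R$ are conjugate in the automorphism group of every Cayley digraph
over~$R$. Recall that the {\it $2$-closure} of a permutation group consists of
all permutations preserving each of its $2$-orbits (orbits on ordered pairs).
The automorphism group of a digraph contains the $2$-closure of each of its
subgroups. So the sufficiency follows from the next statement, which covers
colored digraphs as well.

\begin{theorem}\label{conj}
Let $R$ and $R'$ be isomorphic regular subgroups of $\sym(\Omega)$ of the
form~\eqref{form}. Then they are conjugate in the $2$-closure of $\grp{R,R'}$.
\end{theorem}

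The proof starts from the idea of Muzychuk and Ponomarenko~\cite{MP}, which
originates in~\cite{Mu99}. They move the regular cyclic subgroups of a
permutation group into a solvable subgroup, by conjugating independently in the
simple factors of the kernel of a block action. In Section~\ref{solv}, we do
this for pairs of regular groups having a cyclic subgroup of index at most two.
This step uses the classification of finite simple groups through the results
of Jones~\cite{J02} and M\"uller~\cite{M13}. The latter result was applied to
Cayley isomorphism problems before, see~\cite{DMMS}.\medskip

The main obstacle to continuing by induction is that the $2$-closure does not
commute with taking quotients, see~\cite{DM26}. We do not pass to quotients at
this stage. Instead, solvability gives a Hall system, and the Hall system gives
a point at which the two regular groups can be compared directly
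(Section~\ref{hall}). The prime~$3$ produces one exceptional configuration on
twelve points, which is studied in Section~\ref{twelve}. The proofs are
completed in Section~\ref{proofs}. They do not use the earlier positive results
on cyclic, dihedral, or dicyclic groups.\medskip

The same argument applies to circulant matrices. For $S\subseteq\Z_n$, let
$M_S$ be the $\{0,1\}$-matrix whose $(x,y)$-entry is $1$ exactly when
$y-x\in S$. If $T=uS+v$ for a unit $u$ and an element $v$ of $\Z_n$, then $S$
and $T$ are said to be {\it affinely equivalent}. In this case $M_S$ and $M_T$
are {\it equivalent}, i.e., differ by independent permutations of rows and
columns. The {\it bipartite \'Ad\'am problem} of Wiedemann and Zieve~\cite{WZ}
asks when the converse holds. They proved it for $|S|\le 3$, and the case
$|S|=4$ was studied in~\cite{KK}. For odd square-free~$n$, the converse follows
from~\cite{KS}.

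\begin{theorem}\label{bip}
For a positive integer $n$, the following statements are equivalent:
\begin{enumerate}
\item any $S,T\subseteq\Z_n$ for which $M_S$ and $M_T$ are equivalent are
affinely equivalent,
\item $n$ is almost square-free or $n=9$.
\end{enumerate}
\end{theorem}

In other words, these are the orders of the cyclic BCI-groups. The main new
case is that of even almost square-free~$n$. The orders that are not almost
square-free need only elementary arguments, which are given in the Appendix.
For standard facts on permutation groups, we refer to~\cite{DM}.\medskip

{\bf Notation.}

Permutations act on the right, and $\orb(K)$ is the set of orbits of a group
$K\le\sym(\Omega)$.

For a block $\Delta$ of $K$, we write $K_{\{\Delta\}}$ for its setwise
stabilizer and $K^\Delta$ for the group induced by this stabilizer on~$\Delta$.

For an imprimitivity system $\fD$ of $K$, the image and the kernel of the
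action of $K$ on $\fD$ are written as $K^\fD$ and~$K_\fD$.

\section{Removing non-abelian composition factors}\label{solv}

\subsection{Primitive groups.}
We need the following consequence of \cite[Theorem~3]{J02} (one orbit) and
\cite[Theorem~3.3]{M13} (two orbits).

\begin{theorem}\label{class}
Let $X$ be a primitive group of degree $d$, where $d$ is neither a prime nor a
proper power. Suppose that $X$ has a semiregular cyclic subgroup with at most
two orbits. Then $X$ is almost simple, and its socle $T$ satisfies one of the
following:
\begin{enumerate}
\item $T=\alt(d)$,
\item $T=\PSL_e(s)$, $X\le\PGaL_e(s)$, and $d=(s^e-1)/(s-1)$,
\item $(T,d)$ is one of $(\alt(5),10)$, $(M_{11},12)$, $(M_{12},12)$,
$(M_{22},22)$, $(M_{24},24)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{prim}
Let $X$ be a non-solvable primitive group of almost square-free degree~$d$ that
has a semiregular cyclic subgroup with at most two orbits. Then the socle $T$
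of $X$ is a non-abelian simple group and $X/T$ is solvable. Moreover, there is
an odd prime $q$ dividing $d$ such that all semiregular subgroups of order $q$
of $X$ lie in~$T$ and are conjugate in~$T$.
\end{lemma}
\begin{proof}
Since $X$ is non-solvable, $d\ge 5$, and so $d$ is not a proper power. Hence
$X$ is almost simple, by Burnside's theorem if $d$ is prime and by
Theorem~\ref{class} otherwise. The group $X/T$ is solvable, being a group of
outer automorphisms of~$T$.

The order of the transitive group $T$ is divisible by~$d$. So by Sylow's
theorem, the last statement holds for any odd prime $q\mid d$ for which the
Sylow $q$-subgroups of~$X$ are cyclic. This covers prime $d$, and also the
pairs $(\alt(5),10)$ and $(M_{22},22)$ with $q=5$ and $q=11$, respectively.

Let $d$ be composite. If $T=\alt(d)$, take any odd prime $q\mid d$. The
products of $d/q\ge 2$ disjoint $q$-cycles form a single class of~$T$. If $T$
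is $M_{11}$ or $M_{12}$, then $X=T$ has at most one class of fixed-point-free
elements of order~$3$, and we take $q=3$. The degree $24$ is not almost
square-free.

Finally, let $T=\PSL_e(s)$ with $s=\ell^f$ and $\ell$ prime. Suppose that
$\ell^{ef}-1$ has a primitive prime divisor~$q$. Then $q\mid d$ and
$q\equiv 1\pmod{ef}$. Thus $q$ is odd and divides neither $f$ nor $s^i-1$ for
$0<i<e$. It follows that a Singer subgroup contains a Sylow $q$-subgroup of
$\PGaL_e(s)$, which is therefore cyclic. If there is no such~$q$, then by
Zsigmondy's theorem either $d=\ell+1$ is a power of~$2$, or $s^e=64$ and
$d\in\{9,21,63\}$. Only $d=21$ is allowed here. In that case take $q=7$, whose
square does not divide $|\PGaL_3(4)|$.
\end{proof}

\subsection{Tight pairs.}
Let $R,R'\le\sym(\Omega)$ be regular groups with chosen cyclic subgroups
$A\le R$ and $A'\le R'$ of index at most~$2$. Every subgroup of $A$ is normal
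in~$R$, and similarly for~$A'$. We call the pair $(R,R')$ {\it admissible} if at
least one of the following conditions holds:
\begin{enumerate}
\item[(A1)] $|\Omega|$ is almost square-free,
\item[(A2)] $|A|$ is almost square-free and $\orb(A)=\orb(A')$.
\end{enumerate}
Put $K=\grp{R,R'}$. We often use the following observation: if a normal
subgroup of $R$ and a normal subgroup of $R'$ have the same orbits, then these
orbits form an imprimitivity system of~$K$. In particular, both conditions
survive when $R'$ and $A'$ are conjugated by an element of~$K$.

An admissible pair is said to be {\it tight} if
\begin{equation}\label{tight}
K=\grp{R,(R')^k}\quad\text{for all}\ \,k\in K.
\end{equation}
Any admissible pair becomes tight after $R'$ is replaced by a suitable
$K$-conjugate: choose one for which the group generated is as small as possible.

Let $\fD_0,\ldots,\fD_u$ be a maximal chain of imprimitivity systems of a
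transitive group, starting with the singletons. Its {\it degrees} are the
numbers $d_j=|\fD_{j-1}|/|\fD_j|$. The stabilizer of a block of $\fD_j$ acts
primitively on the $d_j$ blocks of $\fD_{j-1}$ inside it. We also record that
\begin{equation}\label{four}
\text{a $2$-group of degree at most $4$ has at most one regular cyclic
subgroup.}
\end{equation}

\begin{theorem}\label{solvable}
Let $(R,R')$ be a tight pair. Then $K$ is solvable and has a maximal chain of
imprimitivity systems in which each degree is a prime or~$4$. Under
condition~{\rm(A2)}, the chain can be chosen with all degrees prime.
\end{theorem}
\begin{proof}
Take a maximal chain, passing through $\orb(A)$ if (A2) holds. All its degrees
are almost square-free.

To study the $j$th step, we replace all the groups by their images on
$\fD_{j-1}$, and denote by $\fD$ the system induced by~$\fD_j$.
Condition~\eqref{tight} still holds, and $R$ and $R'$ are transitive. The group
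$A$ is still semiregular, because its point stabilizers are normal in~$R$. For
$\Delta\in\fD$, the group $A_{\{\Delta\}}$ is normal in $R$ and hence lies in
$K_\fD$. It has at most two orbits on~$\Delta$, because its index in
$R_{\{\Delta\}}$ is at most~$2$. The same is true for~$A'$.\medskip

Suppose that $K$ is not solvable. Choose $j$ so that the image on $\fD_j$ is
solvable and the image on $\fD_{j-1}$ is not, and make the above replacement.
The last term $D$ of the derived series of $K$ is then a nontrivial perfect
subgroup of~$K_\fD$. For every $\Delta\in\fD$, the group $D^\Delta$ is a
nontrivial perfect normal subgroup of~$K^\Delta$. By Lemma~\ref{prim}, it is
the simple socle of~$K^\Delta$. Thus $D$ is a subdirect product of non-abelian
simple groups, and so
$$
D=T_1\times\cdots\times T_v
$$
with the $T_i$ non-abelian and simple. On each block of $\fD$, exactly one
factor acts nontrivially. In particular, $K_\fD$ normalizes each~$T_i$.

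The groups $K^\Delta$ are permutation isomorphic, so Lemma~\ref{prim} gives one
prime $q$ for all of them. Let $Q\le A_{\{\Delta\}}$ and
$Q'\le A'_{\{\Delta\}}$ be the subgroups of order~$q$. Denote by $Q_i$ the
group of elements of $T_i$ that induce on $T_i$ the same automorphism as some
element of~$Q$, and define $Q'_i$ similarly. Choose $\Delta$ on which $T_i$ acts
nontrivially. By Lemma~\ref{prim}, the groups $Q^\Delta$ and $(Q')^\Delta$ lie
in $D^\Delta$ and are conjugate there. They are the images of $Q_i$ and $Q'_i$
under the restriction isomorphism $T_i\to D^\Delta$. Hence $Q_i$ and $Q'_i$
have order $q$ and are conjugate in~$T_i$. Conjugating in each factor
separately, we find $k\in D$ with
$$
Q_1\times\cdots\times Q_v=(Q'_1\times\cdots\times Q'_v)^k.
$$
The group $R$ normalizes $Q$ and permutes the $T_i$, so it normalizes the
left-hand side. Likewise, $(R')^k$ normalizes the right-hand side.
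By~\eqref{tight}, we obtain a nontrivial abelian normal subgroup of~$D$, a
contradiction. Thus $K$ is solvable. All degrees are therefore prime powers,
i.e., primes or~$4$.\medskip

Now assume that (A2) holds and $d_j=4$, and again pass to $\fD_{j-1}$. This step
of the chain lies below $\orb(A)$. Hence $A_{\{\Delta\}}$ and $A'_{\{\Delta\}}$
are cyclic subgroups of $K_\fD$ of order~$4$, regular on each block. After
conjugating $R'$ by an element of $K_\fD$, we may assume that they generate a
$2$-group. By~\eqref{four}, their subgroups of order~$2$ have the same orbits.
In view of~\eqref{tight}, these orbits are blocks of~$K$, contrary to the
primitivity of~$K^\Delta$.
\end{proof}

\section{Coordinates associated with a Hall system}\label{hall}

\subsection{The base point.}
Throughout this section, $(R,R')$ is a tight pair and $K=\grp{R,R'}$. A
{\it Hall system} of $K$ is a family of pairwise permutable Hall
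$\sigma$-subgroups $H_\sigma$, one for each set $\sigma$ of primes. Note that
$H_\sigma\le H_\tau$ for $\sigma\subseteq\tau$. The system {\it reduces into} a
subgroup if its intersections with this subgroup form a Hall system of the
latter. By theorems of P.~Hall, a solvable group has a Hall system, and every
Hall system reduces into some conjugate of any given subgroup
\cite[Section~I.4]{DH}.

Fix a Hall system that reduces into~$R$. Replace $R'$ by a $K$-conjugate into
which it also reduces; this changes neither $K$ nor tightness. Finally, choose
$\omega\in\Omega$ such that it reduces into the stabilizer~$K_\omega$. We then
say that the pair is {\it normalized}. The length of the orbit
$\omega^{H_\sigma}$ is the $\sigma$-part of~$|\Omega|$, whence
\begin{equation}\label{base}
\omega^{R\cap H_\sigma}=\omega^{H_\sigma}=\omega^{R'\cap H_\sigma}
\quad\text{for all}\ \,\sigma.
\end{equation}

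Let $p_1>\cdots>p_s$ be the odd prime divisors of~$|\Omega|$. The Sylow
$p_i$-subgroup $P_i$ of $R$ has order $p_i$ and lies in~$A$. Put $N_0=1$ and
$N_i=P_1\cdots P_i$. The subgroups $P'_i$ and $N'_i$ of $R'$ are defined in the
same way. Treating the primes in decreasing order is a device that goes back
to~\cite{P87}.

\begin{lemma}\label{tower}
The equality
\begin{equation}\label{same}
\orb(N_i)=\orb(N'_i)
\end{equation}
holds for every $i$, except possibly when $p_i=3$, $|\Omega|$ is divisible
by~$4$, and {\rm(A2)} fails.
\end{lemma}
\begin{proof}
Let $\sigma$ consist of all primes $p\ge p_i$. Then $H_\sigma$ contains $N_i$
and~$N'_i$. A $\sigma$-group acts trivially on any set of fewer than $p_i$
elements. So the length of an orbit of $H_\sigma$ is at most the product of the
degrees $d_j\ge p_i$ of the chain in Theorem~\ref{solvable}. Outside the
exceptional case, this product equals $|N_i|$. Since $N_i$ and $N'_i$ are
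semiregular, both have the same orbits as~$H_\sigma$.
\end{proof}

\subsection{Local multipliers.}\label{mult}
Fix $h\le s$ such that~\eqref{same} holds for all $i\le h$. Let $\tau$ be the
set of primes other than $p_1,\ldots,p_h$, and put
$$
N=N_h,\quad N'=N'_h,\quad B=R\cap H_\tau,\quad B'=R'\cap H_\tau.
$$
Then $R=BN$ and $R'=B'N'$. By~\eqref{base}, there is a unique bijection
$\beta:B\to B'$ with $\omega^b=\omega^{\beta(b)}$ for all $b\in B$. The set
$\omega^B$ meets each $N$-orbit exactly once. Hence each point has unique
expressions
$$
\gamma=\omega^{\,b\,x_1\cdots x_h}=\omega^{\,\beta(b)\,x'_1\cdots x'_h},
\qquad b\in B,\ x_i\in P_i,\ x'_i\in P'_i.
$$
We regard $b$, $x_i$, and $x'_i$ as functions of~$\gamma$. An element of $P_i$
preserves $b$ and all $x_j$ with $j\ne i$. An element of $P'_i$ preserves $b$
and all $x'_j$ with $j\ne i$.

For $i\le h$, let $F_i(\gamma)$ be the set of $N_{i-1}$-orbits contained in
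$\gamma^{N_i}$. The groups $P_i$ and $P'_i$ act regularly on this set of $p_i$
elements. They lie in the same $p_i$-group $H_{\{p_i\}}$, so they induce the
same group on it. This defines an isomorphism
$$
a_{i,\gamma}:P_i\to P'_i
$$
such that $g$ and $a_{i,\gamma}(g)$ act in the same way on $F_i(\gamma)$.

\begin{lemma}\label{linear}
For all $\gamma\in\Omega$ and $i\le h$, we have
$x'_i(\gamma)=a_{i,\gamma}(x_i(\gamma))$.
\end{lemma}
\begin{proof}
Apply~\eqref{base} to the set of all primes other than~$p_i$. It shows that
$x_i$ and $x'_i$ take the value $1$ at the same points. Both functions are
constant on $N_{i-1}$-orbits, and they equal $1$ on exactly one member $\Theta$
of $F_i(\gamma)$. Each of the elements $x_i(\gamma)$ and $x'_i(\gamma)$ takes
$\Theta$ to the member containing~$\gamma$. So they act in the same way on
$F_i(\gamma)$.
\end{proof}

\subsection{The structure of a $2$-orbit.}
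Let $C$ be a $2$-orbit of~$K$. By its {\it components} we mean the connected
components of the digraph $(\Omega,C)$; they form an imprimitivity system
of~$K$. Put
$$
I=I(C)=\{i\le h:\ a_{i,\gamma}\ne a_{i,\delta}\ \,\text{for some}\
(\gamma,\delta)\in C\}.
$$
For $i\notin I$, the isomorphism $a_{i,\gamma}$ depends only on the component
containing~$\gamma$. Together with Lemma~\ref{linear}, this gives the following
statement.

\begin{lemma}\label{transfer}
Let $i\le h$ and $i\notin I$. A permutation leaving each component of $C$ fixed
preserves the function $x_i$ if and only if it preserves~$x'_i$.
\end{lemma}

The next theorem says that $C$ does not depend on the remaining coordinates. It
is a form of the familiar alternative that two blocks are either linked or
acted on independently; compare \cite[Section~3]{MP} and the fixer systems
of~\cite{DM26}.

\begin{theorem}\label{orbit}
Let $U=\prod_{i\in I}P_i$ and $U'=\prod_{i\in I}P'_i$. Then $\orb(U)=\orb(U')$,
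and $C$ is a union of sets $\Gamma\times\Delta$ with $\Gamma,\Delta\in\orb(U)$.
\end{theorem}
\begin{proof}
For each $i\in I$, choose $(\gamma_i,\delta_i)\in C$ with
$a_{i,\gamma_i}\ne a_{i,\delta_i}$ and a generator $g$ of~$P_i$. Put
$k_i=g^{-1}a_{i,\gamma_i}(g)$. Then
\begin{equation}\label{ki}
k_i\ \text{is trivial on}\ F_i(\gamma_i)\ \text{and is a full cycle on}\
F_i(\delta_i).
\end{equation}

First we show that for $i\in I$, the groups $P_i$ and $P'_i$ leave each
component fixed. Let $S\le R$ be the stabilizer of the component
containing~$\gamma_i$. The set $\Lambda=\gamma_i^{SN_{i-1}}$ is a block of~$K$,
because it is a class of the join of two imprimitivity systems. It contains
$\delta_i$ and is a union of $N_{i-1}$-orbits. By~\eqref{ki}, the element $k_i$
leaves $\Lambda$ fixed, and hence $\delta_i^{N_i}\subseteq\Lambda$. Therefore
$P_i\le R_{\{\Lambda\}}=SN_{i-1}$, and so $p_i$ divides~$|S|$. The stabilizer of
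any component in $R$ or in $R'$ has order~$|S|$. It thus contains the normal
Sylow subgroup $P_i$ or $P'_i$, respectively.\medskip

Next, put $U_i=U\cap N_i$ and $U'_i=U'\cap N'_i$ for $0\le i\le h$. The orbits
of $U_i$ are the common level sets of $b$ and of those $x_j$ for which $j>i$ or
$j\notin I$. By~\eqref{same}, the group $U'_i$ preserves $b$ and the $x_j$ with
$j>i$. By the previous paragraph and Lemma~\ref{transfer}, it also preserves
the $x_j$ with $j\notin I$. Since $U_i$ and $U'_i$ are semiregular of the same
order, their orbits coincide. They form an imprimitivity system $\fU_i$
of~$K$.\medskip

Finally, we prove by induction on $i$ that $C$ is a union of products of two
blocks of~$\fU_i$. This is clear for $i=0$, and $\fU_i=\fU_{i-1}$ for
$i\notin I$. Let $i\in I$. The element $k_i\in U_iU'_i$ leaves each block of
$\fU_i$ fixed. The blocks of $\fU_{i-1}$ are the nonempty intersections of the
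blocks of $\fU_i$ with the $N_{i-1}$-orbits. So by~\eqref{ki}, this element
leaves $\gamma_i^{U_{i-1}}$ fixed and permutes transitively the blocks of
$\fU_{i-1}$ inside $\delta_i^{U_i}$. By the induction hypothesis,
$$
\gamma_i^{U_{i-1}}\times\delta_i^{U_i}\subseteq C.
$$
Applying the elements of $P_i$, we get
$\gamma_i^{U_i}\times\delta_i^{U_i}\subseteq C$. The claim follows, because $K$
preserves $\fU_i$ and is transitive on~$C$.
\end{proof}

Let $\alpha:N\to N'$ be the isomorphism that restricts to $a_{i,\omega}$ on
each~$P_i$. We write $\gamma\approx\delta$ if $(\omega,\gamma)$ and
$(\omega,\delta)$ lie in the same $2$-orbit of~$K$.

\begin{corollary}\label{straight}
For all $b\in B$ and $x\in N$, we have
$\omega^{bx}\approx\omega^{\beta(b)\alpha(x)}$.
\end{corollary}
\begin{proof}
Put $\delta=\omega^{bx}$, and let $C$ be the $2$-orbit containing
$(\omega,\delta)$. For $i\notin I(C)$, we have $a_{i,\delta}=a_{i,\omega}$, and
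so $x'_i(\delta)=\alpha(x_i(\delta))$ by Lemma~\ref{linear}. Hence
$\omega^{\beta(b)\alpha(x)}\in\delta^{U'}$, and Theorem~\ref{orbit} applies.
\end{proof}

\section{The exceptional configuration on twelve points}\label{twelve}

\subsection{Three blocks of size four.}
In this section, $(R,R')$ is a normalized tight pair of isomorphic groups of
the form~\eqref{form}, for which equality~\eqref{same} fails for some~$i$. By
Lemma~\ref{tower}, we have $i=s$, $p_s=3$, and $12$ divides~$|\Omega|$. We use
the notation of Subsection~\ref{mult} with $h=s-1$. Then $B$ and $B'$ have
order~$12$ and act regularly on the $H_\tau$-orbit $\Xi=\omega^B$. The group
$H_\tau$ permutes the $N$-orbits as it permutes their representatives in~$\Xi$.

Let $t$ generate $R\cap H_{\{2\}}$, and let $g$ and $g'$ generate $P_s$
and~$P'_s$. By~\eqref{four} and~\eqref{base}, the element $t'=\beta(t)$
generates $R'\cap H_{\{2\}}$ and agrees with $t$ on the set
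$$
\Delta=\omega^{H_{\{2\}}}=\omega^{\grp{t}}.
$$
The involutions $z=t^2$ and $z'=(t')^2$ are central in $R$ and $R'$,
respectively. Put
$$
L=\grp{g,z,g',z'}\le H_\tau.
$$

\begin{lemma}\label{blocks}
The sets $\Delta$, $\Delta^g$, $\Delta^{g^2}$ form an imprimitivity system of
$H_\tau$ on~$\Xi$. The stabilizer $L_\omega$ is transitive on each of the last
two sets.
\end{lemma}
\begin{proof}
In this proof, all groups are replaced by their restrictions to~$\Xi$.
Since~\eqref{same} fails, $\grp{g}$ and $\grp{g'}$ have different orbits. So
the $3$-group $\grp{g,g'}\le H_{\{3\}}$ has an orbit of length greater
than~$3$. The degrees of a maximal chain for the solvable group $H_\tau$ are
prime powers with product~$12$. They cannot be $2,2,3$ in any order, for then
the orbits of a $3$-subgroup would have length at most~$3$. There is no system
with blocks of size~$3$, because it would equal both $\orb(\grp{g})$ and
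$\orb(\grp{g'})$. Thus $H_\tau$ has a system $\fD$ of three blocks of size~$4$,
and induces a primitive group on each of them.

The stabilizers of these blocks in $B$ and $B'$ are Sylow $2$-subgroups.
Therefore $z$ and $z'$ lie in $(H_\tau)_\fD$ and act on each block as double
transpositions. By primitivity, $(H_\tau)_\fD$ is transitive on each block. So
is its Sylow $2$-subgroup $(H_\tau)_\fD\cap H_{\{2\}}$. Hence $\Delta\in\fD$,
which proves the first statement.\medskip

Inverting $g'$ if necessary, assume that $g$ and $g'$ act in the same way
on~$\fD$. Then $g'g^{-1}$ is a nontrivial $3$-element of~$L_\fD$. Since $L$ is
transitive on~$\fD$, the group induced by $L_\fD$ on any block contains a
$3$-cycle. It also contains a double transposition, and hence
contains~$\alt(4)$.

Let $V$ be the normal closure of $\grp{z,z'}$ in~$L$. On each block, it induces
the regular Klein four-group. Thus $V_\omega$ is the kernel of $V$ on~$\Delta$,
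and so is normal in~$L_\fD$. It follows that on each of the other two blocks,
$V_\omega$ is trivial or transitive. Suppose that it is trivial on one of them.
The kernels of $V$ on the three blocks are permuted cyclically by~$g$, and two
of them now coincide. Hence all three coincide, and $V_\omega=1$. As $z$ and
$z'$ agree on~$\Delta$, this yields $z=z'$. But then $z$ is central in~$L$,
which is impossible because $L^\Delta\ge\alt(4)$.
\end{proof}

\subsection{Moving inside a block.}
We now transfer the conclusion of Lemma~\ref{blocks} from $\Xi$ to~$\Omega$.

\begin{lemma}\label{move}
Let $\xi$ and $\eta$ be points of the same block
$\Gamma\in\{\Delta^g,\Delta^{g^2}\}$. Then $\xi^y\approx\eta^y$ for all
$y\in N'$.
\end{lemma}
\begin{proof}
Let $C$ be the $2$-orbit containing $(\omega,\xi^y)$, and let $S\le R$ be the
stabilizer of its component containing~$\omega$. This component contains the
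$L_\omega$-orbit of~$\xi^y$. By Lemma~\ref{blocks}, it therefore meets the
$N$-orbit of each point of~$\Gamma$. Thus the group $SN$ contains the coset
$\grp{t}g$ or $\grp{t}g^2$, whence $SN=R$ and $12$ divides~$|S|$. So the
stabilizer of any component in $R$ contains $g$ and~$z$, and its stabilizer in
$R'$ contains $g'$ and~$z'$. Consequently, $L$ leaves each component fixed.

The elements $g,z\in B$ centralize $N$ and hence preserve all the
functions~$x_i$. Similarly, $g'$ and $z'$ preserve all the~$x'_i$. By
Lemma~\ref{transfer}, the whole group $L$ preserves $x'_i$ for $i\notin I(C)$.
Choose $k\in L_\omega$ with $\xi^k=\eta$. The points $\xi^{yk}$ and $\eta^y$ lie
in the same $N'$-orbit, and each $x'_i$ with $i\notin I(C)$ takes the same value
on them. So they lie in the same $U'$-orbit. Since $(\omega,\xi^{yk})\in C$,
Theorem~\ref{orbit} shows that $(\omega,\eta^y)\in C$.
\end{proof}

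\section{Proofs of Theorems~\ref{conj} and~\ref{bip}}\label{proofs}

\subsection{Proof of Theorem~\ref{conj}.}
With $A=O\grp{t^2}$ and $A'$ chosen similarly, the pair $(R,R')$
satisfies~(A1). Conjugating $R'$ inside $\grp{R,R'}$ can only decrease the
group generated and its $2$-closure. So we may assume that the pair is tight
and normalized. It is enough to find an isomorphism $\theta:R\to R'$ such that
\begin{equation}\label{goal}
\omega^r\approx\omega^{\theta(r)}\quad\text{for all}\ \,r\in R.
\end{equation}
Indeed, the permutation $\omega^r\mapsto\omega^{\theta(r)}$ conjugates $R$
to~$R'$. It lies in the $2$-closure of~$K$, because for $r,u\in R$ the pairs
$$
(\omega^r,\omega^u),\quad(\omega,\omega^{ur^{-1}}),\quad
(\omega,\omega^{\theta(u)\theta(r)^{-1}}),\quad
(\omega^{\theta(r)},\omega^{\theta(u)})
$$
belong to one $2$-orbit of~$K$.

A generator of a Sylow $2$-subgroup of $R$ inverts those $P_i$ that are not
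central in~$R$, and centralizes the others. Since $R\cong R'$, the same primes
are non-central in both groups. Therefore any isomorphism between Sylow
$2$-subgroups of $R$ and $R'$, together with any isomorphism $N_s\to N'_s$,
defines an isomorphism $R\to R'$.\medskip

Suppose first that~\eqref{same} holds for all~$i$, and take $h=s$. Then $B$ and
$B'$ are cyclic subgroups of $H_{\{2\}}$ acting regularly on the same orbit of
length at most~$4$. By~\eqref{four}, the bijection $\beta$ is an isomorphism.
So $\theta(bx)=\beta(b)\alpha(x)$ defines an isomorphism $R\to R'$,
and~\eqref{goal} is Corollary~\ref{straight}.\medskip

Otherwise, we are in the situation of Section~\ref{twelve}. Choose $g'$ so that
it permutes the three blocks as $g$ does. Let $\theta$ be the isomorphism
extending $\alpha$ for which $\theta(t)=t'$ and $\theta(g)=g'$. Write $r=bx$
with $x\in N$, $b=t^jg^i$, and $0\le i\le 2$. Put
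$$
\xi=\omega^b=\omega^{\beta(b)}\quad\text{and}\quad\eta=\omega^{\theta(b)}.
$$
If $i=0$, then $\xi=\eta$. If $i\ne 0$, then both points lie in
$\Delta^{g^i}\ne\Delta$. In either case, Corollary~\ref{straight} and
Lemma~\ref{move} give
$$
\omega^r\approx\xi^{\alpha(x)}\approx\eta^{\alpha(x)}=\omega^{\theta(r)}.
$$
This proves Theorem~\ref{conj}, and with it Theorem~\ref{main}.\qed

\subsection{Proof of Theorem~\ref{bip}.}
In view of Lemmas~\ref{bad} and~\ref{nine} in the Appendix, it remains to prove
statement~(1) for almost square-free~$n$. Let $X_S$ be the graph on
$\Omega=\Z_n\times\{0,1\}$ in which $(x,0)$ is adjacent to $(y,1)$ when
$y-x\in S$. The translations of the first coordinate form a group
$A\cong\Z_n$. Together with the involution $(x,i)\mapsto(-x,1-i)$, they
generate a regular group $R$ of automorphisms of both $X_S$ and~$X_T$.

An equivalence of $M_S$ and $M_T$ gives an isomorphism $X_T\to X_S$ respecting
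the bipartition. It carries $R$ and $A$ to groups $R'$ and $A'$ of
automorphisms of~$X_S$, and the pair $(R,R')$ satisfies~(A2). After composing
this isomorphism with an element of $\grp{R,R'}$, we may assume that the pair
is tight and normalized. By Lemma~\ref{tower}, we may take $h=s$.

Fix $t\in B\setminus A$ and put $t'=\beta(t)$; then $t'\notin A'$. The cyclic
groups $A\cap B$ and $A'\cap B'$ lie in $H_{\{2\}}$. Both act regularly on the
set $\omega^B\setminus\omega^A$, which has at most four points.
By~\eqref{four}, there is an isomorphism $\alpha_2:A\cap B\to A'\cap B'$ such
that $\beta(tc)=t'\alpha_2(c)$ for all $c\in A\cap B$. Together, $\alpha_2$ and
$\alpha$ define an isomorphism $\mu:A\to A'$. By Corollary~\ref{straight},
$$
\omega^{ty}\approx\omega^{t'\mu(y)}\quad\text{for all}\ \,y\in A.
$$
Since $K$ preserves $X_S$, the isomorphism $\mu$ maps the first of the sets
$$
\{y\in A:\ \omega^{ty}\ \text{is adjacent to}\ \omega\},\qquad
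\{y\in A':\ \omega^{t'y}\ \text{is adjacent to}\ \omega\}
$$
onto the second. Under the natural identifications of $A$ and $A'$ with $\Z_n$,
these sets are translates of $\pm S$ and $\pm T$, and $\mu$ is multiplication
by a unit. Thus $S$ and $T$ are affinely equivalent.\qed

\section{Appendix. Orders that are not almost square-free}

The examples below are adaptations of the classical counterexamples to
\'Ad\'am's conjecture, beginning with~\cite{ET}. No novelty is claimed for them.

\begin{lemma}\label{bad}
If $n\ne 9$ is not almost square-free, then statement~{\rm(1)} of
Theorem~\ref{bip} is false.
\end{lemma}
\begin{proof}
A counterexample in a subgroup of $\Z_n$ is a counterexample in~$\Z_n$. Indeed,
the matrices are replaced by direct sums of their copies. Also, an affine map
between nonempty subsets of the subgroup restricts to an affine map of the
subgroup. So it suffices to treat $n=8$, $n=p^2$ for a prime $p\ge 5$, and the
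proper multiples of~$9$.

For $n=8$, take $S=\{0,1,2,5\}$ and $T=\{0,1,5,6\}$. The permutation
$(2\,6)(3\,7)$, applied to rows and columns, takes $M_S$ to~$M_T$. In both
sets, $\{1,5\}$ is the only pair with difference~$4$. Hence $T=uS+v$ would give
$u+v\equiv 1\pmod 4$ and $\{v,v+2u\}=\{0,6\}$. These conditions are
incompatible.

In the other cases, write $n=pd$, where either $d=p\ge 5$, or $p=3$ and
$d\ge 6$ is divisible by~$3$. Define $F\subseteq\Z_d$ and a unit $w$ of $\Z_d$
by $F=\{0,1\}$, $w=2$ in the first case, and $F=\{0,1,3\}$, $w=-1$ in the
second. Put
$$
S=pF\cup(1+p\Z_n),\qquad T=p(wF)\cup(1+p\Z_n).
$$
The permutation $i+pa\mapsto i+pwa$, where $0\le i<p$ and $a\in\Z_d$, takes
$M_S$ to~$M_T$. Suppose that $T=uS+v$. Counting elements in the residue classes
modulo~$p$ gives $v\equiv 0$ and $u\equiv 1\pmod p$. Therefore $wF$ is a
translate of $uF$. So modulo $p$, the multisets $F$ and $wF$ are translates of
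each other. This is false both for $\{0,1\}$ and $\{0,2\}$ with $p\ge 5$, and
for $\{0,0,1\}$ and $\{0,0,2\}$ with $p=3$.
\end{proof}

\begin{lemma}\label{nine}
Statement~{\rm(1)} of Theorem~\ref{bip} holds for $n=9$.
\end{lemma}
\begin{proof}
Passing to complements, assume that $|S|\le 4$. The case $|S|\le 1$ is trivial.
For $|S|=2$, the affine classes are represented by $\{0,1\}$ and $\{0,3\}$, and
only the first gives a connected graph~$X_S$. The classes for $|S|=3,4$ are
listed below, where $\lambda_j=|S\cap(S+j)|$. Their sizes add up to
$\binom93=84$ and $\binom94=126$.
$$
\begin{array}{c|c|c}
S&\text{size of the class}&\lambda_1,\lambda_2,\lambda_3,\lambda_4\\ \hline
\{0,3,6\}&3&0,0,3,0\\
\{0,1,3\}&54&1,1,1,0\\
\{0,1,2\}&27&2,1,0,0\\ \hline
\{0,1,3,6\}&18&1,1,3,1\\
\{1,3,6,8\}&27&0,3,1,2\\
\{0,1,3,4\}&27&2,1,2,1\\
\{1,2,3,6\}&54&2,1,1,2
\end{array}
$$
The $\lambda_j$ are the inner products of distinct rows of~$M_S$, so their
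multiset is invariant under equivalence. It separates all the classes except
the last two. For these, join two rows when their inner product is~$2$. We get
the circulant graphs with connection sets $\{\pm1,\pm3\}$ and $\{\pm1,\pm4\}$.
They contain $3$ and $9$ triangles, respectively, so the two matrices are not
equivalent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B77}
L.~Babai, \emph{Isomorphism problem for a class of point-symmetric structures},
Acta Math. Acad. Sci. Hungar. \textbf{29} (1977), 329--336.

\bibitem{DM}
J.~D.~Dixon and B.~Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{DM26}
T.~Dobson and J.~Morris, \emph{Using a new class of group closure on the Cayley
Isomorphism problem}, arXiv:2612.07956 (2026).

\bibitem{DMMS}
T.~Dobson, J.~Morris, M.~Muzychuk, and P.~Spiga, \emph{CI-groups for ternary
structures}, arXiv:2602.08802 (2026).

\bibitem{DMS}
T.~Dobson, M.~Muzychuk, and P.~Spiga, \emph{Generalised dihedral CI-groups},
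arXiv:2008.00200 (2020).

\bibitem{DH}
K.~Doerk and T.~Hawkes, \emph{Finite Soluble Groups}, de Gruyter, 1992.

\bibitem{ET}
B.~Elspas and J.~Turner, \emph{Graphs with circulant adjacency matrices},
J. Combin. Theory \textbf{9} (1970), 297--307.

\bibitem{J02}
G.~A.~Jones, \emph{Cyclic regular subgroups of primitive permutation groups},
J. Group Theory \textbf{5} (2002), 403--407.

\bibitem{KK}
H.~Koike and I.~Kov\'acs, \emph{Isomorphic tetravalent cyclic Haar graphs},
Ars Math. Contemp. \textbf{7} (2014), 215--235.

\bibitem{KS}
I.~Kov\'acs and G.~Somlai, \emph{Dihedral groups of square-free order are
DCI-groups}, arXiv:2509.02778 (2025).

\bibitem{LLP}
C.~H.~Li, Z.~P.~Lu, and P.~P.~P\'alfy, \emph{Further restrictions on the
structure of finite CI-groups}, J. Algebraic Combin. \textbf{26} (2007),
161--181.

\bibitem{M13}
P.~M\"uller, \emph{Permutation groups with a cyclic two-orbits subgroup and
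monodromy groups of Laurent polynomials}, Ann. Sc. Norm. Super. Pisa Cl. Sci.
(5) \textbf{12} (2013), 369--438.

\bibitem{Mu95}
M.~Muzychuk, \emph{\'Ad\'am's conjecture is true in the square-free case},
J. Combin. Theory Ser.~A \textbf{72} (1995), 118--134.

\bibitem{Mu97}
M.~Muzychuk, \emph{On \'Ad\'am's conjecture for circulant graphs},
Discrete Math. \textbf{176} (1997), 285--298.

\bibitem{Mu99}
M.~Muzychuk, \emph{On the isomorphism problem for cyclic combinatorial objects},
Discrete Math. \textbf{197/198} (1999), 589--606.

\bibitem{MP}
M.~Muzychuk and I.~Ponomarenko, \emph{Finding a cycle base of a permutation
group in polynomial time}, arXiv:1702.05292 (2017).

\bibitem{P87}
P.~P.~P\'alfy, \emph{Isomorphism problem for relational structures with a
cyclic automorphism}, European J. Combin. \textbf{8} (1987), 35--43.

\bibitem{P26}
P.~P.~P\'alfy, \emph{On the isomorphism problem of Cayley digraphs},
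arXiv:2610.33692 (2026).

\bibitem{WZ}
D.~Wiedemann and M.~Zieve, \emph{Equivalence of sparse circulants: the
bipartite \'Ad\'am problem}, preprint (2007).

\end{thebibliography}
\end{document}
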